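\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\dx}{\:\mathrm{d}x}
\newcommand{\dt}{\:\mathrm{d}t}
\newcommand{\dtx}{\:\mathrm{d}(t,x)}

\begin{document}

\title[A direct method for breather solutions]{A direct method for large breather solutions of Nonlinear Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Mandel and Scheider that
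$$
  \partial_{tt}U+\cL U=Q(x)|U|^{p-2}U\quad\text{on }\T\times\R^N
$$
has an unbounded sequence of weakly localized breather solutions. Each solution comes from
maximizing a quadratic form over a ball, and no minimax theory is used. Under the original
hypotheses we obtain in addition that the solutions depend on time and that their norms grow at
least at an explicit rate.
\end{abstract}

\maketitle

\section{Introduction}

A real-valued solution of a nonlinear wave equation is called a breather if it is periodic in time
and localized in space. Apart from integrable models such as the sine-Gordon equation, few
equations are known to have such solutions. For $N=1$, breathers in specially designed periodic
media were found by Blank, Chirilus-Bruckner, Lescarret, Schneider~\cite{BCLS} using spatial
dynamics and by Hirsch, Reichel~\cite{HR} using variational methods. Henninger, Ohrem,
Reichel~\cite{HOR} extended the variational approach to perturbed periodic media. These
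constructions place the relevant temporal frequencies in spectral gaps of the spatial operator.

\medskip

For $N\geq2$ one can do without gaps by accepting slow spatial decay. Scheider~\cite{Sch} obtained
radial, weakly localized breathers of the cubic Klein-Gordon equation by bifurcation. Mandel and
Scheider~\cite{MS} then proved, without any spatial symmetry, that the abstract equation
\begin{equation}\label{eq:wave}
  \partial_{tt}U+\cL U=Q(x)|U|^{p-2}U\quad\text{on }\T\times\R^N,\qquad \T=\R/2\pi\Z,
\end{equation}
has an unbounded sequence of breathers. They apply the Symmetric Mountain Pass Theorem to a dual
functional, which requires the Palais-Smale condition and a suitable geometry on subspaces of
every finite dimension. We know of no other proof of their theorem. In this paper we derive it
from the inequalities of H\"older and Minkowski and the weak compactness of balls in $L^{p'}$.

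\medskip

We keep the setting of~\cite{MS}. All functions are real-valued, $2<p<\infty$, and $r'$ is the
conjugate exponent of $r$. An index $s\in\{1,\ldots,5\}$ prescribes a symmetry in time and a set of
modes $\I_s$:
\begin{itemize}
  \item[] ($s=1$)\quad no symmetry, $\I_1=\Z$,
  \item[] ($s=2$)\quad $U(-t,x)=U(t,x)$, $\I_2=\Z$,
  \item[] ($s=3$)\quad $U(-t,x)=-U(t,x)$, $\I_3=\Z\setminus\{0\}$,
  \item[] ($s=4$)\quad $U(t+\pi,x)=U(t,x)$, $\I_4=2\Z$,
  \item[] ($s=5$)\quad $U(t+\pi,x)=-U(t,x)$, $\I_5=2\Z+1$.
\end{itemize}
The hypotheses involve constants $q\in[p,\infty]$, $\alpha>1-\frac2p$, $C_0>0$ and $m\in\N$ that
do not depend on the mode $k$.
\begin{itemize}
  \item[(A1)] For each compact $K\subset\R^N$, the linear map $\cL:W^{m,\infty}(K)\to L^{q'}(\R^N)$
  is bounded. There is a symmetric operator $\cR_k=\cR_{-k}:L^{q'}(\R^N)\to L^q(\R^N)$ with
  $\|\cR_k\|\leq C_0(k^2+1)^{-\alpha/2}$ and
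  $$
    \int_{\R^N}\cR_kf\cdot(\cL-k^2)\phi\dx=\int_{\R^N}f\phi\dx
    \qquad(f\in L^{q'}(\R^N),\ \phi\in C_c^\infty(\R^N)).
  $$
  \item[(A2)] The weight satisfies $0\leq Q\in L^{q/(q-p)}(\R^N)$, $Q\not\equiv0$, and
  $\cR_k^Qv:=Q^{1/p}\cR_k(Q^{1/p}v)$ defines a compact operator $L^{p'}(\R^N)\to L^p(\R^N)$.
  \item[(A3)] Some $\omega_k\in L^{p'}(\R^N)$ satisfies $\int_{\R^N}\omega_k\cR_k^Q\omega_k\dx>0$.
\end{itemize}
Here $\frac{q}{q-p}$ means $\infty$ for $q=p$ and $1$ for $q=\infty$. Solutions are sought in the
space
$$
  Y:=L^q(\R^N,L^p(\T)),\qquad \|U\|_Y:=\big\|\,\|U(\cdot,x)\|_{L^p(\T)}\big\|_{L^q(\R^N)},
$$
whose subspace of functions with symmetry $s$ is denoted by $L^q(\R^N,L^p_s(\T))$. We call $U\in Y$
a distributional breather solution of~\eqref{eq:wave} if\footnote{The corresponding display in the
arXiv version of~\cite{MS} has the misprint $\partial_{tt}-\cL$. The identity verified in the proof
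there is~\eqref{eq:weak}.}
\begin{equation}\label{eq:weak}
  \int_{\T\times\R^N}U\,(\partial_{tt}+\cL)\Phi\dtx=\int_{\T\times\R^N}Q|U|^{p-2}U\,\Phi\dtx
\end{equation}
for all $\Phi\in C_c^\infty(\T\times\R^N)$. The first assertion of the following result is
\cite[Theorem~1]{MS}.

\begin{thm}\label{thm:main}
Let $N\in\N$, $2<p<\infty$, $s\in\{1,\ldots,5\}$, and let (A1)--(A3) hold for all $k\in\I_s$.
Then~\eqref{eq:wave} has a sequence of $2\pi$-periodic real-valued distributional breather
solutions that is unbounded in $L^q(\R^N,L^p_s(\T))$. More precisely, for every positive $n\in\I_s$
there is such a solution $U_n$ with
$$
  U_n(t+\tfrac\pi n,x)=-U_n(t,x)\qquad\text{and}\qquad \|U_n\|_Y\geq c\,n^{\frac{\alpha}{p-2}},
$$
where $c>0$ depends only on $p,\alpha,C_0$ and $\|Q\|_{q/(q-p)}$.
\end{thm}

Being nonzero and antiperiodic, the $U_n$ are not stationary. For $s\in\{1,2,4\}$ this does not
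follow from the statement in~\cite{MS}. As there, $2\pi$ is not claimed to be the minimal period,
and our solutions need not coincide with the minimax solutions. The construction of $U_n$ uses
(A1) and (A2) only for the modes in
$$
  \M_n:=\{n,3n,5n,\ldots\},
$$
and (A3) only for $k=n$.

\medskip

The proof rests on one observation. On functions with modes in $\M_n$, the wave operator has a
right inverse of norm $O(n^{-\alpha})$. Since the nonlinearity is superlinear, any nonzero solution
built from this inverse must be large. It is therefore enough to find \emph{one} solution for each
$n$, and this can be done by maximization. No Palais-Smale condition, deformation argument or index
theory is needed, and a single construction serves all five symmetry classes.

The ingredients have predecessors. The dual method for wave equations goes back to Br\'ezis, Coron,
Nirenberg~\cite{BCN}, and its form involving the operators $\cR_k^Q$ is due to Ev\'equoz,
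Weth~\cite{EW} and to~\cite{MS}. Taking a constrained extremum of the dual quadratic form is
classical for the vibrating string, see \cite[Section~I.6]{Str}. Dividing the period is a familiar
source of multiplicity in autonomous problems, see for instance~\cite{BB}. The closest works in
this respect are those of Kohler, Reichel~\cite[Section~4]{KR} and Ohrem~\cite[Section~4]{Ohr},
who obtain infinitely many distinct breathers of one-dimensional quasilinear and Maxwell problems
from antiperiodic subspaces, in the latter case by a dual mountain pass argument.
Propositions~\ref{prop:inverse} and~\ref{prop:solution} below are counterparts of
\cite[Propositions~2 and~4]{MS}. The use of Minkowski's inequality in the first of them is taken
from there, while a standard dyadic decomposition replaces the Hausdorff-Young inequality. Our
contribution is to show that these devices give the whole theorem, including unboundedness. No
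result of the cited papers is used in its proof.

\medskip

Section~\ref{sec:app} contains an application and is not needed for the rest of the paper. In
Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from three propositions, which are proved
in Section~\ref{sec:aux}.

\section{Applications and Examples}\label{sec:app}

Since low modes play no role in our construction, the wave equation and the Klein-Gordon equation
can be treated together, with no nonresonance condition. For $\kappa>0$ let
$\Psi_\kappa=\kappa^{N-2}\Psi_1(\kappa\,\cdot)$ be the real part of the outgoing fundamental
solution of $-\Delta-\kappa^2$. It is even and smooth away from the origin, where it is asymptotic
to a positive multiple of $|x|^{2-N}$ if $N\geq3$ and of $\log(1/|x|)$ if $N=2$. We quote the
following estimate from \cite[Theorem~2.3]{KRS} for $N\geq3$ and from \cite[Theorem~2.1]{Eve} for
$N=2$. The dependence on $\kappa$ follows by scaling.

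\begin{lem}[Kenig, Ruiz, Sogge; Ev\'equoz]\label{lem:KRS}
Let $N\geq2$ and $\frac{2(N+1)}{N-1}\leq q<\frac{2N}{N-2}$, the last bound being $\infty$ for
$N=2$. Then convolution with $\Psi_\kappa$ extends to a bounded operator
$L^{q'}(\R^N)\to L^q(\R^N)$ of norm at most $C\kappa^{-(2-N+2N/q)}$.
\end{lem}

\begin{cor}[Wave and Klein-Gordon Equations]\label{cor:KG}
Let $N\geq2$, $\mu\geq0$,
$$
  2<p<\frac{2(N+1)}{N-1}<q<\frac{2Np}{(N-1)p-2},
$$
and $0\leq Q\in L^{q/(q-p)}(\R^N)$, $Q\not\equiv0$. For every $s\in\{1,\ldots,5\}$ the equation
$$
  \partial_{tt}U-\Delta U+\mu U=Q(x)|U|^{p-2}U\quad\text{on }\T\times\R^N
$$
has a sequence of nonstationary distributional breather solutions that is unbounded in
$L^q(\R^N,L^p_s(\T))$.
\end{cor}

This removes the restrictions on $s$ from \cite[Corollaries~1 and~2]{MS}.

\begin{proof}
By the remark after Theorem~\ref{thm:main}, it suffices to check (A1)--(A3) for $k^2\geq\mu+1$. Put
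$\kappa:=\sqrt{k^2-\mu}$ and $\cR_kf:=\Psi_\kappa*f$. The upper bound for $q$ implies
$q<\frac{2N}{N-2}$ and $\alpha:=2-N+\frac{2N}q>1-\frac2p$. As $k^2+1\leq(\mu+2)\kappa^2$,
Lemma~\ref{lem:KRS} gives (A1).

Norm limits of compact operators are compact, so by H\"older's inequality it is enough to check
(A2) for bounded $Q$ with compact support. Then only the values of $\Psi_\kappa$ on a ball matter,
and there $\Psi_\kappa\in L^{p/2}$ because $p<\frac{2N}{N-2}$. Young's inequality lets us
approximate this kernel by smooth ones, for which compactness follows from the Arzel\`a-Ascoli
Theorem.

Finally, $\Psi_\kappa(x)>0$ for $0<|x|<2\rho$ if $\rho$ is small. So (A3) holds for the indicator
function of any ball of radius $\rho$ on which $Q\not\equiv0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $\Omega:=\T\times\R^N$ and $\langle U,F\rangle:=\int_\Omega UF\dtx$, and let $\|\cdot\|_r$ be
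the norm of $L^r(\R^N)$ or $L^r(\Omega)$, according to the argument. We set
$$
  Z:=L^{q'}(\R^N,L^{p'}(\T)),\qquad \Gamma:=Q^{1/p},\qquad \gamma:=\|Q\|_{q/(q-p)}^{1/p}.
$$
Then $\gamma=\|\Gamma\|_\sigma$ for $\frac1\sigma=\frac1p-\frac1q=\frac1{q'}-\frac1{p'}$, so
H\"older's inequality gives
\begin{equation}\label{eq:holder}
  |\langle U,F\rangle|\leq\|U\|_Y\|F\|_Z,\qquad \|\Gamma U\|_p\leq\gamma\|U\|_Y,\qquad
  \|\Gamma V\|_Z\leq\gamma\|V\|_{p'}.
\end{equation}
In particular, $Q|U|^{p-2}U=\Gamma\,|\Gamma U|^{p-2}\Gamma U$ belongs to $Z$ whenever $U\in Y$.

The functions $e_k(t):=\pi^{-1/2}\cos(kt)$, $k\geq1$, are orthonormal in $L^2(\T)$ and bounded
by~$1$. Let $[F]_k(x):=\int_\T F(t,x)e_k(t)\dt$. Inverting $\partial_{tt}+\cL$ mode by mode leads to
the operators
\begin{equation}\label{eq:G}
  \G_nF:=\sum_{k\in\M_n}e_k\,\cR_k[F]_k,\qquad
  \K_nV:=\Gamma\,\G_n(\Gamma V)=\sum_{k\in\M_n}e_k\,\cR_k^Q[V]_k.
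\end{equation}
We shall solve $U=\G_n(Q|U|^{p-2}U)$ with the help of the following three facts.

\begin{prop}\label{prop:inverse}
Assume (A1), (A2) for $k\in\M_n$.
\begin{itemize}
  \item[(i)] The series for $\G_n:Z\to Y$ converges in operator norm, and
  $\|\G_n\|\leq C_1n^{-\alpha}$ with $C_1$ depending only on $p,\alpha,C_0$.
  \item[(ii)] The operator $\K_n:L^{p'}(\Omega)\to L^p(\Omega)$ is compact and symmetric.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:max}
Let $\K:L^{p'}(\Omega)\to L^p(\Omega)$ be a compact symmetric linear operator with
$$
  \lambda:=\sup_{\|V\|_{p'}\leq1}\langle\K V,V\rangle>0.
$$
Then some $V\in L^{p'}(\Omega)$ satisfies $\|\K V\|_p=\lambda$ and
$|\K V|^{p-2}\K V=\lambda^{p-1}V$.
\end{prop}

\begin{prop}\label{prop:solution}
Assume (A1), (A2) for $k\in\M_n$. If $U\in Y$ and $U=\G_n(Q|U|^{p-2}U)$, then $U$ is even and
$\frac\pi n$-antiperiodic in time and satisfies~\eqref{eq:weak}.
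\end{prop}

\noindent\textbf{Proof of Theorem~\ref{thm:main}:}\\
Let $n\in\I_s$ be positive. Then $\M_n\subset\I_s$, whatever $s$ is. By (A3),
$$
  \langle\K_n(e_n\omega_n),e_n\omega_n\rangle=\int_{\R^N}\omega_n\cR_n^Q\omega_n\dx>0.
$$
So Proposition~\ref{prop:max} applies to $\K_n$. It provides $V$ and $\lambda$, where
$0<\lambda\leq\gamma^2C_1n^{-\alpha}$ by~\eqref{eq:holder} and Proposition~\ref{prop:inverse}.
Define
$$
  U:=a\,\G_n(\Gamma V)\in Y,\qquad a:=\lambda^{-\frac{p-1}{p-2}}.
$$
From $\Gamma U=a\K_nV$ we get
$$
  Q|U|^{p-2}U=\Gamma\,|\Gamma U|^{p-2}\Gamma U=(a\lambda)^{p-1}\,\Gamma V=a\,\Gamma V.
$$
Hence $U=\G_n(Q|U|^{p-2}U)$, and Proposition~\ref{prop:solution} shows that $U$ is an even,
$\frac\pi n$-antiperiodic solution. Moreover,
$$
  \gamma\|U\|_Y\geq\|\Gamma U\|_p=a\lambda=\lambda^{-\frac1{p-2}}
  \geq(\gamma^2C_1)^{-\frac1{p-2}}\,n^{\frac\alpha{p-2}}.
$$

Since $U$ is even and $U(t+\pi,x)=(-1)^nU(t,x)$, we may take $U_n:=U$ if $s\neq3$. For $s=3$ we
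take the translate $U_n(t,x):=U(t+\frac\pi{2n},x)$, which is a solution with the same norm. It is
odd because $U(-t+\frac\pi{2n},x)=U(t-\frac\pi{2n},x)=-U(t+\frac\pi{2n},x)$. As $\I_s$ contains
arbitrarily large $n$, the theorem follows.\hfill$\square$

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection*{Proof of Proposition~\ref{prop:inverse}}

Put $\theta:=\frac12-\frac1p$ and let $\J\subset\M_n$ have $M<\infty$ elements. A sum
$f=\sum_{k\in\J}a_ke_k$ satisfies $\|f\|_{L^2(\T)}=|a|$ and $\|f\|_{L^\infty(\T)}\leq M^{1/2}|a|$,
where $|a|^2=\sum_{k\in\J}a_k^2$. Thus $\|f\|_{L^p(\T)}\leq M^\theta|a|$. For $g\in L^{p'}(\T)$ and
$a_k:=\int_\T ge_k\dt$ this gives $|a|^2=\int_\T gf\dt\leq M^\theta|a|\,\|g\|_{L^{p'}(\T)}$, that
is, $|a|\leq M^\theta\|g\|_{L^{p'}(\T)}$. We apply these two bounds for fixed $x$ and use
Minkowski's inequality, which is possible since $q'\leq2\leq q$. For $u_k\in L^q(\R^N)$ and
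$F\in Z$ we obtain
\begin{align*}
  \Big\|\sum_{k\in\J}e_ku_k\Big\|_Y
  &\leq M^\theta\Big\|\Big(\sum_{k\in\J}u_k^2\Big)^{1/2}\Big\|_q
  \leq M^\theta\Big(\sum_{k\in\J}\|u_k\|_q^2\Big)^{1/2},\\
  \Big(\sum_{k\in\J}\|[F]_k\|_{q'}^2\Big)^{1/2}
  &\leq\Big\|\Big(\sum_{k\in\J}[F]_k^2\Big)^{1/2}\Big\|_{q'}\leq M^\theta\|F\|_Z.
\end{align*}
The choice $u_k=\cR_k[F]_k$ yields
$$
  \Big\|\sum_{k\in\J}e_k\cR_k[F]_k\Big\|_Y\leq M^{2\theta}\max_{k\in\J}\|\cR_k\|\;\|F\|_Z.
$$
Now split $\M_n$ into the blocks $\J_j:=\{(2l-1)n:2^j\leq l<2^{j+1}\}$, $j\geq0$. The block $\J_j$
has $2^j$ elements, each at least $2^jn$. By (A1), the sum over $\J_j$, or over any part of it, has
operator norm at most $C_0n^{-\alpha}2^{-j(\alpha-2\theta)}$. Since $\alpha>2\theta$, these bounds
are summable in $j$, and (i) follows with $C_1=C_0/(1-2^{2\theta-\alpha})$.

By (i) and~\eqref{eq:holder}, the series for $\K_n$ in~\eqref{eq:G} converges in operator norm as
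well. Each of its terms is compact by (A2). Each term is also symmetric, because $\cR_k$ is and
$$
  \langle e_k\cR_k^Q[V]_k,W\rangle=\int_{\R^N}\cR_k(\Gamma[V]_k)\,\Gamma[W]_k\dx.
$$
Both properties pass to the limit, which proves (ii).\hfill$\square$

\subsection*{Proof of Proposition~\ref{prop:max}}

Let $B$ be the closed unit ball of $L^{p'}(\Omega)$. By reflexivity, there is a maximizing sequence
$V_j\in B$ that converges weakly to some $V\in B$. Compactness gives $\K V_j\to\K V$ in
$L^p(\Omega)$, hence $\langle\K V,V\rangle=\lambda$. For $W\in B$ the segment from $V$ to $W$ lies
in $B$. Differentiating the quadratic form along it at the maximum point $V$, we find
$2\langle\K V,W-V\rangle\leq0$. Therefore
$$
  \|\K V\|_p=\sup_{W\in B}\langle\K V,W\rangle=\langle\K V,V\rangle=\lambda.
$$
The equality case of H\"older's inequality now gives
$V=\lambda^{1-p}|\K V|^{p-2}\K V$.\hfill$\square$

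\subsection*{Proof of Proposition~\ref{prop:solution}}

Let $F:=Q|U|^{p-2}U\in Z$. The functions $e_k$ with $k\in\M_n$ are even and
$\frac\pi n$-antiperiodic. Hence so is $U=\G_nF$, and then so is $F$. A function $f\in L^1(\T)$
with these symmetries is orthogonal to all $\sin(kt)$, and to $\cos(kt)$ for $k\geq0$,
$k\notin\M_n$. Indeed, the substitution $t\mapsto t+\frac\pi n$ multiplies
$\int_\T f(t)\mathrm{e}^{\mathrm{i}kt}\dt$ by $-\mathrm{e}^{\mathrm{i}k\pi/n}$, and this factor
equals $1$ only for odd multiples $k$ of $n$.

Consider first $\Phi=\cos(kt)\phi(x)$ or $\Phi=\sin(kt)\phi(x)$ with $k\geq0$ and
$\phi\in C_c^\infty(\R^N)$, so that $(\partial_{tt}+\cL)\Phi=(\cL-k^2)\Phi$. In the cosine case with
$k\in\M_n$ we have $[U]_k=\cR_k[F]_k$, and~\eqref{eq:weak} is the identity in (A1) for $f=[F]_k$.
In all other cases both sides of~\eqref{eq:weak} vanish.

A general test function, supported in $\T\times K$ with $K$ compact, has the expansion
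$$
  \Phi(t,x)=\sum_{k\geq0}\big(\cos(kt)\phi_k(x)+\sin(kt)\psi_k(x)\big)
$$
with smooth $\phi_k,\psi_k$ supported in $K$. Four integrations by parts in $t$ show that their
$W^{m,\infty}$-norms are $O(k^{-4})$. By (A1) we may therefore apply $\partial_{tt}+\cL$ term by
term, and the $L^{q'}$-norms of $(\cL-k^2)\phi_k$ and $(\cL-k^2)\psi_k$ are $O(k^{-2})$. So the
series for $\Phi$ converges absolutely in $Y$, and the series for $(\partial_{tt}+\cL)\Phi$
converges absolutely in $Z$. By~\eqref{eq:holder}, summing the identities for the individual terms
gives~\eqref{eq:weak}.\hfill$\square$

\end{document}
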